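\documentclass[preprint,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Sin}{Sin}
\newcommand{\Kch}{K_{\rm ch}}

\begin{document}

\title{Sharp Bounds and Fluctuations of the Critical Coupling for
Oscillators in a Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the coupling $K_c$ above which a ring of $N$ Kuramoto oscillators
has a stable phase-locked state. The partial sums of the natural frequencies
give a lower bound $K_0$, and the periodic boundary condition produces an
excess over it. For every $N$ we determine the largest possible ratio of
$K_c$ to $K_0$, the largest possible ratio of $K_c$ to the threshold of the
open chain, and frequencies which attain them. Closing a chain into a ring
always raises the threshold by less than $40\%$, and for seven oscillators it
can raise it by more than $39.7\%$. For independent, identically distributed
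frequencies of finite variance we prove a closed formula for $K_c$ with
relative error $o(1/N)$ in probability, and we find the universal limit law
of $\sqrt N\,(K_c-K_0)$.
\end{abstract}

\maketitle

\section{Introduction}

Networks of phase oscillators describe the onset of a common rhythm in
Josephson arrays, lasers, neural tissue and power grids
\cite{kuramoto,acebron,daniels,dorfler}. In each of these settings one wants
to know how strong the coupling must be to overcome a given set of natural
frequencies. On a network without loops the answer is elementary, because the
frequencies fix the load on every bond. A loop allows the load to be
redistributed, but it also requires the phase differences around it to add up
to a multiple of $2\pi$. The locally coupled Kuramoto model (LCKM) on a ring
is the simplest system in which these two effects compete.

Strogatz and Mirollo obtained the threshold $\Kch$ of the open chain and its
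limit law for random frequencies \cite{sm}. For the ring, El-Nashar and
Cerdeira singled out the two bonds where the partial sums $H_i$ of the
frequency deviations are extreme \cite{ec09,ec11}. Assuming that one of them
carries a phase difference $\pm\pi/2$ at threshold, they proposed a formula
for $K_c$ based on a triangle \cite{ec11}. That assumption is only
approximate \cite{muru,tilles}. Ochab and G\'ora described the states whose
phase differences are all smaller than $\pi/2$ in modulus \cite{ochab}.
States with a larger difference were studied in \cite{tilles,roy}, and
Delabays, Coletta and Jacquod showed that a stable state has at most one
\cite{delabays}. With $K_0$ equal to half the range of the $H_i$, locking
requires $K\ge K_0$, and counting states as in Manik, Timme and Witthaut
\cite{manik} gives $K_c\le NK_0/(N-\pi)$ for $N\ge4$.

Ottino-L\"offler and Strogatz compared the ring with the chain \cite{ols}.
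They proved $K_c\ge\Kch/2$ and gave four oscillators for which the chain
locks and the ring does not. In the opposite direction they constructed
approximate solutions for large $N$, and left open the bound at finite $N$.
Their example is a case of the Braess paradox \cite{witthaut}, for which
Arches et al.\ recently derived a criterion to first order in the strength of
the added bond \cite{arches}.

Here we determine the excess of $K_c$ over $K_0$ both in the worst case and
in the typical case. Theorem~\ref{worst} gives, for every $N$, the best
constants in $K_c\le\rho_NK_0$ and $K_c\le\kappa_N\Kch$. The second settles
the question of \cite{ols} for sine coupling. The largest constants are
$\rho_6\approx1.47$ and $\kappa_7\approx1.40$, where the counting bound gives
$2.10$ and $1.81$. Theorem~\ref{random} concerns random frequencies. It
replaces the formula of \cite{ec11} by a closed expression with a proved
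error, and identifies the law of $K_c-K_0$, which is of order $N^{-1/2}$
while $K_c$ is of order $N^{1/2}$.

Section II sets up the model and derives these results in turn. Section III
summarizes them.

\section{The Model}

The LCKM on a ring of $N\ge3$ oscillators is
\begin{equation}\label{model}
\dot\theta_i=\omega_i+K(\sin\phi_i-\sin\phi_{i-1}),\qquad
\phi_i=\theta_{i+1}-\theta_i ,
\end{equation}
with $K>0$ and indices modulo $N$. The frequencies are not all equal, and
$\omega_o$ is their average. Let $H_i=\sum_{j=1}^i(\omega_o-\omega_j)$, so
that $H_0=H_N=0$. Choose indices $\ell$ and $m$ at which $H_i$ is largest and
smallest, and put
\begin{equation}
K_0=\frac{H_\ell-H_m}{2},\qquad x_i=\frac{H_i-H_m}{K_0}-1,\qquad
t=\frac{K_0}{K}.
\end{equation}
We call $x$ the profile. Every vector in $[-1,1]^N$ with an entry $1$ and an
entry $-1$ is the profile of some frequencies. In a locked state
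$\dot\theta_i=\omega_o$ for all $i$, which means that, for some constant $u$,
\begin{equation}\label{lock}
\sin\phi_i=tx_i+u\quad(1\le i\le N),\qquad \sum_i\phi_i\in2\pi\mathbb Z .
\end{equation}
Apart from the uniform rotation, the state is linearly stable exactly when
$\mathcal E(v)=\sum_iv_i^2\cos\phi_i$ is positive definite on
$\sum_iv_i=0$. We call such a state stable, and define $K_c$ as the infimum
of the couplings at which one exists. Deleting the bond between oscillators
$N$ and $1$ gives the chain, for which $K\sin\phi_i=H_i$ and
$\Kch=\max_i|H_i|$ \cite{sm}.

\medskip\noindent\textit{The exact threshold.}
We first drop the closure condition in (\ref{lock}) and find the values taken
by $\sum_i\phi_i$ on the stable solutions, with $\phi_i\in(-\pi,\pi]$. The
classification is in substance that of \cite{ochab,roy,delabays}; we derive
it in the form needed later. For $0<t\le1$ and $0\le\alpha\le\arccos t$
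define
\begin{gather}
F(\alpha;t,x)=\frac\pi2+\alpha+\sum_{i\ne\ell}\arcsin(\cos\alpha-\delta_i),
\qquad \delta_i=t(1-x_i),\label{F}\\
\Phi_+(t)=\max_\alpha F(\alpha;t,x),\qquad
\Phi_-(t)=-\max_\alpha F(\alpha;t,-x).
\end{gather}
For the profile $-x$ the index $m$ takes the place of $\ell$. We call
$(\Phi_-,\Phi_+)$ the window.

Write $c_i=\cos\phi_i$. If two of the $c_i$ are nonpositive, a vector
supported on these two bonds gives $\mathcal E\le0$. In particular a stable
state requires $t<1$. The solutions with all $c_i>0$ are stable. They are
$\phi_i=\arcsin(tx_i+u)$ with $|u|<1-t$, and their sums fill the open
interval from $-F(0;t,-x)$ to $F(0;t,x)$.

Suppose that only $c_k$ is nonpositive. For fixed $v_k$ the minimum of
$\sum_{i\ne k}c_iv_i^2$ is $v_k^2/\sum_{i\ne k}c_i^{-1}$, so stability means
$|c_k|\sum_{i\ne k}c_i^{-1}<1$. This forces $|\sin\phi_k|>|\sin\phi_i|$ for
all $i\ne k$. If $\sin\phi_k>0$, then $k=\ell$ is the only maximizer and
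$\phi_\ell=\pi/2+\alpha$. Comparison with bond $m$ gives $\cos\alpha>t$. The
sum of the phase differences is $F(\alpha)$, and the stability condition is
$F'(\alpha)>0$, where
\begin{equation}\label{Fprime}
F'(\alpha)=1-\sum_{i\ne\ell}\frac{\sin\alpha}{c_i}
=1-\sum_{i\ne\ell}\left[\Big(1+\frac{\delta_i}{1-\cos\alpha}\Big)
\Big(1-\frac{\delta_i}{1+\cos\alpha}\Big)\right]^{-1/2}.
\end{equation}
Both factors in the bracket are positive and nonincreasing in $\alpha$, and
they decrease strictly for $i=m$. Thus $F$ is strictly concave. At
$\alpha=\arccos t$ the term $i=m$ equals $1$, so $F'<0$ there. If the
maximizer $\ell$ is unique, then $F'(0)=1$, and the sums of these stable
solutions fill $[F(0),\Phi_+)$. If it is not unique, there are no such
solutions, and $\Phi_+=F(0)$ because $F'\le0$. The case $\sin\phi_k<0$ is
symmetric. Altogether the sums fill exactly the window.

As $t$ increases, $F$ decreases strictly and the range of $\alpha$ shrinks.
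Hence the window contracts continuously and strictly at both ends. It
contains $0$ for small $t$, since $F(0)\to N\pi/2$, and at $t=1$ it closes at
\begin{equation}\label{Phi0}
\Phi_0=\sum_{i=1}^N\arcsin x_i .
\end{equation}
Let $V_N\in[0,1)$ be the fractional part of $\Phi_0/2\pi$. Restoring the
closure condition gives the following.

\begin{proposition}\label{exact}
A stable locked state exists if and only if $t<1$ and the window contains a
multiple of $2\pi$. This happens precisely for $K>K_c=K_0/t_c$, where $t_c$
is the largest $t\in(0,1]$ at which
\begin{equation}\label{tc}
\Phi_+(t)-\Phi_0=2\pi(1-V_N)\quad\text{or}\quad
\Phi_0-\Phi_-(t)=2\pi V_N .
\end{equation}
In particular, $K_c=K_0$ if and only if $V_N=0$.
\end{proposition}

The formula of \cite{ec11} involves only the extreme $H_i$ and their
neighbors. On a long ring we can fix these and move the other $H_i$ so that
$V_N=0$ or so that $V_N\ne0$. No formula of that kind can therefore be exact.
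On the other hand, (\ref{Fprime}) gives $F'\le1-(N-1)\sin\alpha$. The
critical phase difference thus exceeds $\pi/2$ by at most
$\arcsin\frac1{N-1}$, which explains the numerical observation in
\cite{ec11}. Integrating this inequality and using
$1-\cos\alpha\ge\alpha^2/3$, we also get
\begin{equation}\label{over}
0\le\Phi_+(t)-F(0;t,x)\le\frac1{N-1}.
\end{equation}

\medskip\noindent\textit{The worst frequencies.}
We now minimize $t_c$ over two classes of profiles. The class $\mathcal X_0$
consists of all profiles. The class $\mathcal X_1$ consists of those with an
entry $0$, and will serve for the comparison with the chain. A profile in
$\mathcal X_\nu$ has $n=N-2-\nu$ unconstrained entries, and we assume
$n\ge1$. The part of (\ref{F}) which does not involve them is
\begin{equation}
\gamma(\alpha)=\alpha+\arccos(2t-\cos\alpha)+\nu\arcsin(\cos\alpha-t)
\in[0,2\pi].
\end{equation}
Write $\Sin v=\sin(\min\{v,\pi/2\})$. With maxima over
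$0\le\alpha,\beta\le\arccos t$, define
\begin{equation}\label{PQ}
P(t)=\max_\beta\Big[\cos\beta+\Sin\frac{\gamma(\beta)}n\Big],\qquad
Q(t)=\max_\alpha\Big[\cos\alpha-\Sin\frac{2\pi-\gamma(\alpha)}n\Big].
\end{equation}
Both functions are continuous and nonincreasing. Taking $\alpha=\beta=0$
shows that $P>1$ and $Q\ge0$ for $t<1$, while $P(1)+Q(1)<2$. Hence
\begin{equation}\label{root}
P(t)+Q(t)=2t
\end{equation}
has a unique root $t_{\nu,N}$, and it lies in $(1/2,1)$. We show that
\begin{equation}\label{min}
\min_{x\in\mathcal X_\nu}t_c(x)=t_{\nu,N}.
\end{equation}

Suppose first that some $x\in\mathcal X_\nu$ has no stable state at a given
$t<1$. Its window lies in $[2\pi q,2\pi(q+1)]$ for an integer $q$. Replacing
$x$ by $-x$ if necessary, we may take $q\ge0$. Fix $\alpha$ and $\beta$, and
for the $n$ unconstrained entries put
\[
p_i=\arcsin(tx_i+\cos\alpha-t),\qquad r_i=\arcsin(tx_i-\cos\beta+t).
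\]
By the definition of $\Phi_\pm$, their averages satisfy
\begin{equation}\label{avg}
n\bar p+\gamma(\alpha)\le2\pi(q+1),\qquad n\bar r-\gamma(\beta)\ge2\pi q .
\end{equation}
The difference $\sin p_i-\sin r_i$ has the same value
$w=\cos\alpha+\cos\beta-2t\ge0$ for every $i$. The function
\[
\sin p-\sin r=2\cos\frac{p+r}2\,\sin\frac{p-r}2
\]
is log-concave on the triangle $-\pi/2\le r<p\le\pi/2$. Jensen's inequality
therefore gives $\sin\bar p-\sin\bar r\ge w$, and this is also true when
$w=0$.

Now let $p'=\bar p-2\pi q/n$ and $r'=\bar r-2\pi q/n$. By (\ref{avg}),
\[
0\le\frac{\gamma(\beta)}n\le r'\le p'\le
\min\Big\{\frac\pi2,\frac{2\pi-\gamma(\alpha)}n\Big\}.
\]
The cosine decreases on $[0,\pi/2]$, so this shift cannot reduce the
difference of the sines. Consequently
\begin{equation}\label{key}
\cos\alpha+\cos\beta-2t\le
\Sin\frac{2\pi-\gamma(\alpha)}n-\Sin\frac{\gamma(\beta)}n .
\end{equation}
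Since $\alpha$ and $\beta$ were arbitrary, $P+Q\le2t$, that is,
$t\ge t_{\nu,N}$.

Conversely, let $t=t_{\nu,N}$ and give all the unconstrained entries the
value
\begin{equation}\label{y}
y=\frac{P(t)}t-1=1-\frac{Q(t)}t\in(0,1].
\end{equation}
For this profile
\[
F(\alpha;t,x)=\gamma(\alpha)+n\arcsin(\cos\alpha-Q),\qquad
F(\beta;t,-x)=\gamma(\beta)-n\arcsin(P-\cos\beta).
\]
The first expression is at most $2\pi$ by the definition of $Q$. For the
second, $\Sin(\gamma(\beta)/n)\le P-\cos\beta\le t<1$. Thus
$\gamma(\beta)/n<\pi/2$ and the expression is at most $0$. The window lies in
$[0,2\pi]$, so there is no stable state. This proves (\ref{min}).

\medskip\noindent\textit{Comparison with the chain.}
Let $N\ge4$ and suppose that $s=\Kch/K<t_{1,N}$. We claim that the ring has a
stable state. If the $H_i$ do not take both signs, then
$t=s/2<1/2<t_{0,N}$, and (\ref{min}) applies.

Otherwise $\ell,m\ne N$. In the vector $h=H/K\in[-s,s]^N$, raise $h_\ell$ to
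$s$ and lower $h_m$ to $-s$. By (\ref{F}), $\Phi_+$ depends only on the gaps
$\delta_i=h_\ell-h_i$. It is nonincreasing in each of them, since the range
of $\alpha$ is given by $\cos\alpha\ge\delta_m/2$. In the same way $\Phi_-$
is nondecreasing in the gaps $h_i-h_m$. No gap has decreased, so the new
window is contained in the old one. As $h_N=0$, the new vector is $s$ times a
profile in $\mathcal X_1$. By (\ref{min}) its window contains a multiple of
$2\pi$, which proves the claim.

Thus $K_c\le\Kch/t_{1,N}$. Equality holds for the profile (\ref{y}) with its
zero entry on bond $N$, because then $\Kch=K_0$. For $N=3$ the same reduction
leads to the entries $1,-1,0$, for which $\Phi_0=0$ and $t_c=1$. It gives the
sharp bound $K_c\le\Kch$. In the other direction, $K_c\ge K_0\ge\Kch/2$, with
equality throughout for $x=(1,0,\dots,0,-1)$.

\medskip\noindent\textit{Dependence on $N$.}
For both values of $\nu$ the smallest root occurs at $n=4$. To see this we
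need a few evaluations of elementary functions. Let $n=4$. For $\nu=0$ and
$t=0.682$, the choices $\beta=0.19$ and $\alpha=0.07$ in (\ref{PQ}) give
$P>1.3175$ and $Q>0.0471$. For $\nu=1$ and $t=0.7145$, the choices
$\beta=0.16$ and $\alpha=0.08$ give $P>1.3649$ and $Q>0.0653$. In both cases
$P+Q>2t$.

For upper bounds on the roots, take four equal unconstrained entries $y$, so
that
\[
f_\pm(\alpha):=F(\alpha;t,\pm x)=\gamma(\alpha)+4\arcsin(\cos\alpha-t\pm ty).
\]
A concave function $f$ with $f'(\alpha_0)<0$ is at most
$f(\alpha_0)+\alpha_0|f'(\alpha_0)|$ for $\alpha\ge0$. This bound is negative
in each row of Table~\ref{tab}, so both windows lie in $[0,2\pi]$. Hence
\begin{equation}\label{brackets}
0.682<t_{0,6}\le0.683,\qquad 0.7145<t_{1,7}\le0.7155 .
\end{equation}

\begin{table}[t]
\caption{Tangent lines used for the upper bounds in (\ref{brackets}). The
last two columns are rounded to the digits shown.}\label{tab}
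\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\nu$ & $t$ & $ty$ & $f$ & $\alpha_0$ & $f(\alpha_0)$ & $f'(\alpha_0)$\\
\hline
0 & 0.683 & 0.6355 & $f_+-2\pi$ & 0.075 & $-0.00616$ & $-0.0376$\\
0 & 0.683 & 0.6355 & $f_-$ & 0.19 & $-0.00610$ & $-0.0068$\\
1 & 0.7155 & 0.65 & $f_+-2\pi$ & 0.08 & $-0.00451$ & $-0.0496$\\
1 & 0.7155 & 0.65 & $f_-$ & 0.16 & $-0.00554$ & $-0.0318$\\
\hline
\end{tabular}
\end{table}

For $n\ne4$ we test (\ref{key}) with $\alpha=\beta=0.1$. When $\gamma<\pi/2$,
its right side is at most
\[
1-\sin\frac\gamma3\quad(n\le3),\qquad
2\cos\frac\pi5\,\sin\frac{\pi-\gamma}5\quad(n=5),\qquad
\frac{\pi-\gamma}3\quad(n\ge6).
\]
For $\nu=0$ and $t=0.683$ we have $\gamma=1.2907\ldots$. All three bounds are
then below $0.617$, while the left side exceeds $0.624$. For $\nu=1$ and
$t=0.7155$ we have $\gamma=1.5029\ldots$. The bounds are below $0.547$, while
the left side exceeds $0.559$. So (\ref{key}) fails, and every root with
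$n\ne4$ lies above the corresponding interval in (\ref{brackets}).

For large $n$, use $\Sin v=v+O(v^3)$ and $\gamma(\alpha)\le\gamma(0)+\alpha$.
They show that the maxima in (\ref{PQ}) are within $O(n^{-2})$ of the values
at $\alpha=\beta=0$, uniformly in $t$. With $\epsilon=1-t$, equation
(\ref{root}) becomes $n\epsilon+\gamma(0)=\pi+O(1/n)$, where
$\gamma(0)=2\sqrt\epsilon+O(\epsilon)$. Therefore
$\epsilon=\pi/N-2\sqrt\pi\,N^{-3/2}+O(N^{-2})$. We have proved our first
result.

\begin{theorem}\label{worst}
Let $t_{\nu,N}$ be the root of (\ref{root}). Put $\rho_N=1/t_{0,N}$ for
$N\ge3$, $\kappa_N=1/t_{1,N}$ for $N\ge4$, and $\kappa_3=1$. For all natural
frequencies,
\begin{equation}
K_0\le K_c\le\rho_NK_0,\qquad \tfrac12\Kch\le K_c\le\kappa_N\Kch ,
\end{equation}
and each of the four bounds is attained for every $N$. The sequence $\rho_N$
has its unique maximum at $N=6$, and $\kappa_N$ at $N=7$, with
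\[
1.464<\rho_6<1.467,\qquad 1.397<\kappa_7<1.4 .
\]
Both sequences equal $1+\pi/N-2\sqrt\pi\,N^{-3/2}+O(N^{-2})$ as $N\to\infty$.
\end{theorem}

For example, the seven frequencies $(-1,\,1-y,\,0,\,0,\,0,\,1+y,\,-1)$ with
$y=0.65/0.7155$ have $\Kch=1$ and $K_c>1.397$. In the notation of \cite{ols},
the ratio of the locking widths is $\Gamma_R/\Gamma_C=\Kch/K_c$. Its exact
minimum is $1/\kappa_N$, which always exceeds $5/7$.

\medskip\noindent\textit{Random frequencies.}
Let the $\omega_i$ now be independent and identically distributed, with
variance $\sigma^2\in(0,\infty)$. The law may be discrete. We ignore the
event that all frequencies coincide, whose probability tends to zero. The
symbol $\Rightarrow$ denotes convergence in law, and $o_P$, $O_P$ denote
orders in probability.

By scaling take $\sigma=1$. Put $\xi_i=\mathbb E\omega_1-\omega_i$ and
$S_i=\xi_1+\dots+\xi_i$, so that $H_i=S_i-iS_N/N$. Let $B_N$ be the piecewise
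linear function with $B_N(i/N)=H_i/\sqrt N$. By Donsker's theorem
\cite{bill}, $B_N\Rightarrow B$ in $C[0,1]$, where $B$ is a standard Brownian
bridge. Write $B^+=\max B$, $B^-=\min B$ and $X=2(B-B^-)/(B^+-B^-)-1$, and
define
\begin{equation}\label{G}
G_\pm=\sum_{i=1}^N\sqrt{\frac{1\mp x_i}{1\pm x_i+1/N}},\qquad
A_\pm=\int_0^1\sqrt{\frac{1\mp X(s)}{1\pm X(s)}}\,ds .
\end{equation}
We shall see that the two ends of the window open at the rates $G_\pm$, and
that $V_N$ becomes uniform. The sums in (\ref{G}) are nearly singular at the
extremes of $H$, so we begin by counting the bonds close to an extreme.

\medskip\noindent\textit{Bonds close to an extreme.}
Let $\mathcal N(r)$ be the number of $i\in\{1,\dots,N\}$ with
$H_i-H_m\le r$. For every $L>0$ there is a constant $C_L$, independent of $N$
and $r$, such that
\begin{equation}\label{count}
\mathbb E\big[\mathcal N(r);\,|S_N|\le L\sqrt N\big]\le C_L(1+r^2).
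\end{equation}
The proof uses cyclic symmetry, in the manner of Sparre Andersen
\cite{sparre}. A cyclic shift of the $\xi_i$ preserves their law and their
sum. Hence the left side of (\ref{count}) equals $N\,\mathbb P(E)$, where
$E=\{H_m\ge-r,\ |S_N|\le L\sqrt N\}$. Since $\mathcal N$ is nondecreasing and
at most $N$, it suffices to treat $r=\sqrt k$ for integers $k_0\le k\le N$,
with $k_0$ fixed.

Attach $k$ new independent steps before the walk and $k$ after it, with sums
$\Sigma$ and $\Sigma'$. Let $E'$ be the event that both $\Sigma$ and
$-\Sigma'$ lie in $[(L+3)\sqrt k,(L+4)\sqrt k]$. It is independent of $E$. By
the central limit theorem, $\mathbb P(E')\ge p_L>0$ for all $k\ge k_0$ if
$k_0$ is large enough.

On $E\cap E'$ the mean step $\mu$ of the extended walk satisfies
$k|\mu|\le(L+1)\sqrt k$. Its centered partial sums $H'$ therefore obey
\[
H'_k=\Sigma-k\mu\ge2\sqrt k,\qquad H'_{k+N}=k\mu-\Sigma'\ge2\sqrt k ,
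\]
and for $0\le j\le N$,
\[
H'_{k+j}=H_j+(1-j/N)H'_k+(j/N)H'_{k+N}>0=H'_0 .
\]
So fewer than $2k$ of the $N+2k$ values of $H'$ are at most $H'_0$. In any
sequence fewer than $2k$ indices can have this property, as one sees by
considering the one among them with the largest value. Cyclic symmetry now
gives $p_L\mathbb P(E)\le2k/(N+2k)$, and (\ref{count}) follows.

Let $\Omega_L$ be the event that $|S_N|$ and $K_0$ are both at most
$L\sqrt N$. Its probability is close to $1$ for large $L$, uniformly in $N$.
By (\ref{count}), the expected number on $\Omega_L$ of indices with
$1+x_i\le z$ is $O(Nz^2)$ for $z\ge N^{-1/2}$. We treat the indices with
$1+x_i\le N^{-1/2}$ separately and sum over dyadic values of $z$ for the
others. For $0<\eta<1$ this gives
\begin{equation}\label{tail}
\mathbb E\Big[\frac1N\sum_{i:\,1+x_i\le\eta}(1+x_i+1/N)^{-1/2};\,\Omega_L\Big]
\le C'_L\big(N^{-1/2}+\eta^{3/2}\big).
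\end{equation}
The same estimate holds with $-x_i$ in place of $x_i$.

\medskip\noindent\textit{Opening of the window.}
Let $t=1-\epsilon$ with $0<\epsilon\le4/N$ and $N\ge8$. By (\ref{over}),
$\Phi_+(t)-\Phi_0=\sum_ig_\epsilon(x_i)+O(1/N)$, where
\[
g_\epsilon(x)=\arcsin\big(x+\epsilon(1-x)\big)-\arcsin x
=\int_0^\epsilon\sqrt{\frac{1-x}{(1-v)(1+x+v(1-x))}}\;dv .
\]
On $[\eta-1,1]$, both $g_\epsilon/\epsilon$ and the summand of $G_+$ converge
uniformly to $\psi(x)=\sqrt{(1-x)/(1+x)}$. On all of $[-1,1]$ we have
$1+x+v(1-x)\ge(1+x+v)/2$, and so
\[
g_\epsilon(x)\le\frac{6\epsilon}{\sqrt{1+x+\epsilon}}
\le\frac{24}{N\sqrt{1+x+1/N}} .
\]
The terms with $1+x_i\le\eta$ are thus controlled by (\ref{tail}). Let
$N\to\infty$, then $\eta\to0$, then $L\to\infty$. Together with the symmetric
argument for $\Phi_-$, this yields
\begin{equation}\label{open}
\sup_{0\le\epsilon\le4/N}
\big|\Phi_\pm(1-\epsilon)-\Phi_0\mp\epsilon G_\pm\big|=o_P(1).
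\end{equation}

Put $\psi_\eta(x)=\psi(\max\{x,\eta-1\})$, a bounded continuous function. By
the same estimates, $G_+/N-N^{-1}\sum_i\psi_\eta(x_i)$ tends to zero in
probability as $N\to\infty$ and then $\eta\to0$. In particular $G_+/N$ is
tight. For fixed $\eta$ the truncated average converges, jointly with $B_N$,
to $\int_0^1\psi_\eta(X)\,ds$, and these integrals increase to $A_+$ as
$\eta\to0$. The truncated average is at most $G_+/N+o(1)$, so $A_+$ is almost
surely finite. It is clearly positive. The same statements hold for $G_-$ and
$A_-$.

\medskip\noindent\textit{Distribution of the closure phase.}
We show next that $(B_N,V_N)\Rightarrow(B,V)$, with $V$ uniform on $[0,1]$
and independent of $B$. It suffices to prove
\begin{equation}\label{weyl}
\mathbb E\big[f(B_N)\,e^{\mathrm ik\Phi_0}\big]\to0
\end{equation}
for each integer $k\ne0$ and each Lipschitz function $f$ on $C[0,1]$ with
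$|f|\le1$. The idea is to reverse short blocks of frequencies. This
randomizes $\Phi_0$ and hardly changes $B_N$.

Fix $b\ge2$ and split the indices into blocks $\{jb+1,\dots,jb+b\}$, with a
remainder of fewer than $b$ indices. Reversing the $\xi_i$ within a block
preserves their law, the sum $S_N$ and all the values $H_{jb}$. It also
preserves
\[
d=b\max_i|\xi_i-S_N/N|,
\]
which is $o_P(\sqrt N)$ because the variance is finite. Every $H_i$ is within
$d$ of the preceding $H_{jb}$.

Let $\tilde K$ be half the range of the $H_{jb}$, and let $Y_j$ be these
values rescaled affinely onto $[-1,1]$. Call block $j$ central if
$|Y_j|\le1/2$. Reversals change neither the set of central blocks nor the
event $d<\tilde K/4$, whose probability tends to $1$. On this event
$|x_i|\le4/5$ throughout every central block, in either orientation.
Reversing central blocks then leaves $H_\ell$ and $H_m$ unchanged, so their
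effects on $\Phi_0$ add. Let $D_j$ be the change of $\Phi_0$ caused by
reversing block $j$.

Reverse each central block independently with probability $1/2$. The law of
the sequence is unchanged, and $B_N$ moves by at most $2d/\sqrt N$. Averaging
over the reversals gives
\begin{equation}\label{prod}
\Big|\mathbb E\big[f(B_N)e^{\mathrm ik\Phi_0}\big]\Big|
\le\mathbb E\prod_{j\ \rm central}\Big|\cos\frac{kD_j}2\Big|+o(1).
\end{equation}

Reversing block $j$ changes the sum of its $H_i$ by
$Z_j=\sum_{r=1}^b(2r-b-1)\xi_{jb+r}$. These variables are independent and
identically distributed, with $\mathbb EZ_j^2=b(b^2-1)/3$. Let $d_j\le d$ be
the sum of $|\xi_i-S_N/N|$ over the block. For a central block, Taylor's
formula about $x_{jb}$ gives
\[
D_j=\frac{Z_j}{K_0\sqrt{1-x_{jb}^2}}+O\Big(\frac{b\,d_j^2}{K_0^2}\Big).
\]
Thus $\max_j|D_j|=o_P(1)$. The squares of the error terms add up to $o_P(1)$,
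since $\sum_jd_j^4\le d^2\sum_jd_j^2=o_P(N^2)$ and $K_0^{-4}=O_P(N^{-2})$.

Choose a continuous function $0\le\chi\le1$, supported in $(-1/2,1/2)$, with
$\chi(0)=1$. By the law of large numbers,
$N^{-1}\sum_{jb\le sN}Z_j^2\to s(b^2-1)/3$ uniformly in $s\in[0,1]$. Also
$\max_j|Y_j-x_{jb}|=o_P(1)$. Hence
\[
\frac1{K_0^2}\sum_j\chi(Y_j)Z_j^2\Rightarrow\frac{b^2-1}3\,W,\qquad
W=\frac4{(B^+-B^-)^2}\int_0^1\chi(X)\,ds .
\]
Here $W>0$ almost surely, because $X$ is continuous and passes through $0$.
The sum of $D_j^2$ over the central blocks is at least the left side minus
$o_P(1)$. Since $|\cos v|\le e^{-v^2/2}$ for $|v|\le\pi/2$, the upper limit
of (\ref{prod}) is at most
\[
\mathbb E\exp\big[-k^2(b^2-1)W/24\big].
\]
This tends to zero as $b\to\infty$, which proves (\ref{weyl}).

The truncated averages introduced above are, up to a vanishing error,
continuous functionals of $B_N$. Removing the truncation (Theorem 3.2 of
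\cite{bill}) we conclude that
\begin{equation}\label{joint}
(B_N,\,V_N,\,G_+/N,\,G_-/N)\Rightarrow(B,\,V,\,A_+,\,A_-).
\end{equation}

\medskip\noindent\textit{The critical coupling.}
By Theorem~\ref{worst}, $\epsilon_c=1-t_c\le4/N$ for large $N$. At $t=t_c$
one of the equations (\ref{tc}) holds, and in the other the left side is at
most the right side. By (\ref{open}) and (\ref{joint}),
\[
\epsilon_c=2\pi\min\Big\{\frac{1-V_N}{G_+},\frac{V_N}{G_-}\Big\}+o_P(1/N).
\]
Given $B$, the variable $\min\{(1-V)/A_+,V/A_-\}$ exceeds $a\ge0$ exactly
when $aA_-<V<1-aA_+$. It is therefore uniform on $[0,1/(A_++A_-)]$. From
(\ref{G}), $A_++A_-=(B^+-B^-)J$, where
\begin{equation}\label{J}
J=\int_0^1\frac{ds}{\sqrt{(B^+-B(s))(B(s)-B^-)}} .
\end{equation}
Finally $K_c-K_0=K_0\epsilon_c/(1-\epsilon_c)$, and $K_0/\sqrt N$ is half the
range of $B_N$. This proves our second result.

\begin{theorem}\label{random}
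Let the natural frequencies be independent and identically distributed, with
variance $\sigma^2\in(0,\infty)$. Let $V_N$ be the fractional part of
$(2\pi)^{-1}\sum_i\arcsin x_i$, and let $G_\pm$ be given by (\ref{G}). As
$N\to\infty$,
\begin{equation}\label{closed}
K_c=K_0\left[1+2\pi\min\Big\{\frac{1-V_N}{G_+},\frac{V_N}{G_-}\Big\}
+o_P(1/N)\right].
\end{equation}
Moreover, $0<J<\infty$ almost surely and
\begin{equation}\label{law}
\left(\frac{K_c}{\sigma\sqrt N},\ \frac{\sqrt N\,(K_c-K_0)}{\sigma}\right)
\Rightarrow\left(\frac{B^+-B^-}2,\ \frac{\pi U}{J}\right),
\end{equation}
where $B$ is a standard Brownian bridge, $J$ is given by (\ref{J}), and $U$
is uniform on $[0,1]$ and independent of $B$.
\end{theorem}

The first component of (\ref{law}) is one half of a variable with Kuiper's
distribution \cite{kuiper}. It follows already from Donsker's theorem and the
counting bound quoted in the Introduction. The new content is (\ref{closed})
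and the second component.

For the same frequencies,
$K_c/\Kch\Rightarrow(B^+-B^-)/(2\max\{B^+,-B^-\})$, which is almost surely
smaller than $1$. The ratio of the two thresholds therefore does not tend to
$1$, contrary to the expectation in \cite{ec11}. The probability that closing
the chain raises the threshold tends to zero.

\section{Conclusions}

The two extreme partial sums of the frequencies fix the leading part $K_0$ of
the critical coupling of a ring. The remainder is the cost of closing the
phases around the loop, and it depends on all the oscillators. We have found
its largest relative value for every $N$. The extremal rings carry equal
loads on all bonds other than the two extreme ones, and the cost never
reaches $47\%$. The same argument gives the exact size of the Braess paradox
between a chain and its ring, which is largest for seven oscillators and
stays below $40\%$.

For random frequencies the remainder is given to leading order by the closed
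formula (\ref{closed}). Its limit law depends on the frequency distribution
only through the variance. All these statements concern the existence of a
stable locked state; they do not determine which initial phases are attracted
to it.

\end{document}
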